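\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\def\C {{\mathbb C}}
\def\N {{\mathbb N}}
\def\R {{\mathbb R}}
\def\Z {{\mathbb Z}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ws}{\widetilde{\sigma}}
\newcommand{\wt}{\widetilde{\tau}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Hanlon-Hicks-Lazarev resolution by slicing an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe that the Hanlon-Hicks-Lazarev complex, together with its module structure, is the ordinary cellular chain complex of one space. This space consists of parallel slices of the nonnegative orthant, cut up by unit cubes, and the variables act on it by translations. Since the slices are convex, it follows at once that the complex is a resolution.
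\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the lessons of homological mirror symmetry is that coherent sheaves on a toric variety can be studied by means of a stratified real torus. The idea is due to Bondal \cite{Bondal} and underlies the coherent-constructible correspondence of Fang, Liu, Treumann and Zaslow \cite{FLTZ}. Hanlon, Hicks and Lazarev \cite{HHL} turned it into an explicit complex of line bundles, with one summand for each stratum, and proved that this complex resolves the structure sheaf of a toric substack of a smooth toric stack. We refer to it as the HHL complex.

\smallskip

The proof in \cite{HHL} is an induction that relies on discrete Morse theory. Much shorter proofs were given by Borisov and Han \cite{BH} and by Berkesch, Cranton Heller, Smith and Yang \cite{BCHSY}, and they are the simplest ones known to us. Both work over the polynomial ring, one degree at a time. Borisov and Han introduce a grading and show that the differential preserves it. They then choose a lift of each degree, match the monomials of that degree with the strata of a convex polyhedron, and check that the matching respects the differentials. Farkas' Lemma tells them which polyhedra are nonempty, and the module structure is a further check. The authors of \cite{BCHSY} extend the theory of Bayer and Sturmfels \cite{BS}. They use an acyclicity criterion to resolve a monomial module on the universal cover of the torus, and descend the resolution by a change of rings.

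\smallskip

The goal of this paper is to replace these algebraic steps by a single geometric observation: \emph{a monomial in the HHL complex is a cell, and its exponent is the integer part of a point of that cell.}

\smallskip

To state the result, let $\psi:L\to\Lambda$ be a map of lattices with finite cokernel, where $L=\Z^n$. It determines a complex $F_\bullet$ of free modules over $R=\C[x_1,\dots,x_n]$, and a submonoid $C\cap M$ of the group $M=L^*/\Lambda^*$. Their definitions are recalled in Section \ref{sec-affine}, where we prove the following statement, which is \cite[Theorem 2.9]{BH}.

\smallskip\noindent
{\bf Theorem \ref{thm-main}.}
The complex $F_\bullet$ is a free resolution of the $R$-module $\C[C\cap M]$.

\smallskip

The key ingredient is a space $X$ with two maps
\begin{align*}
T\longleftarrow X\longrightarrow M,
\end{align*}
where $T$ is the stratified torus. The fibers of the first map are copies of $\N^n$, and this makes $F_\bullet$ the cellular chain complex of $X$. The fibers of the second map are convex, and the nonempty ones lie over $C\cap M$. The proof consists of reading the equation of $X$ in these two ways. The grading, the identity $d^2=0$ and the module structure of the homology need no separate verification, and neither Farkas' Lemma nor the theory of cellular resolutions is used. In Section \ref{sec-stacks} we deduce the theorem for toric stacks.

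\smallskip

We close with a comment on related work. The use of convexity is not ours. It is the reason for exactness in \cite{BH,BCHSY} as well, and the connected components of $X$ are affinely isomorphic to the polyhedra of \cite{BH}. Our contribution is the description of the entire complex by $X$, which shortens the passage from the definition of $F_\bullet$ to convexity. Splitting an exponent into its integer and fractional parts is a familiar device from the computation of toric Frobenius pushforwards \cite{Thomsen,Bondal}. Finally, Brown and Erman \cite{BE} gave a very short proof, based on Hochster's theorem, that a resolution of the expected length exists. Their argument does not address the exactness of the HHL complex itself.

\section{The HHL complex on affine space}\label{sec-affine}

The only results that we quote in this section are two textbook facts. The cellular chain complex of a CW complex computes its singular homology \cite[Theorem 2.35]{Hatcher}, and a nonempty convex set has the homology of a point.

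\subsection{Definition of the complex}

We use the input data of \cite{BH}:
\begin{itemize}
\item a lattice $L$ with a basis $v_1,\dots,v_n$,
\item a lattice $\Lambda$ of rank $k$ and a map $\psi:L\to\Lambda$ with finite cokernel.
\end{itemize}
Put $V=\operatorname{Hom}(\Lambda,\R)$. The map $f\mapsto (f(\psi(v_1)),\dots,f(\psi(v_n)))$ is injective, and we use it to regard $V$ as a subspace of $\R^n$. Then $\Lambda^*$ is a subgroup of $L^*=\Z^n$, which need not be saturated. We set
\begin{align*}
T=V/\Lambda^*,\qquad M=\Z^n/\Lambda^*.
\end{align*}
Floors, ceilings and inequalities of vectors are understood coordinatewise, and $\N=\Z_{\geq0}$.

\smallskip

The conditions $f_i\in\Z$ cut $V$ into relatively open bounded convex polytopes, called \emph{strata}. The faces of a stratum are again strata. The lattice $\Lambda^*$ permutes the strata freely, and their images form a finite stratification $S$ of the torus $T$. We write $\sigma\in S$ for the image of a stratum $\ws\subseteq V$. We orient each $\sigma$ and give its lifts the induced orientation. The function $f\mapsto\ceil{f}$ has a constant value $\ceil{\ws}\in\Z^n$ on $\ws$. Since $f\leq\ceil{\ws}$ on the closure of $\ws$, we have $\ceil{\wt}\leq\ceil{\ws}$ for every face $\wt$ of $\ws$.

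\begin{definition}
The \emph{affine HHL complex} $F_\bullet$ has terms $F_m=\bigoplus_{\dim\sigma=m}R\,e_\sigma$, where $\sigma$ runs over $S$, and differential
\begin{align}\label{eq-d}
d\,e_\sigma=\sum_{\wt\text{ facet of }\ws}\operatorname{sgn}(\ws,\wt)\,x^{\ceil{\ws}-\ceil{\wt}}\,e_\tau .
\end{align}
Here $\ws$ is any lift of $\sigma$, and $\operatorname{sgn}(\ws,\wt)=\pm1$ compares the orientation of $\wt$ with the boundary orientation.
\end{definition}

Let $C$ be the image of the orthant $\R^n_{\geq0}$ in $M_\R=\R^n/V$, and let $C\cap M$ denote the monoid of all $l\in M$ whose image in $M_\R$ lies in $C$. In other words, the class $l=[u]$ of $u\in\Z^n$ belongs to $C\cap M$ exactly when the \emph{slice}
\begin{align*}
P_l=(u+V)\cap\R^n_{\geq0}
\end{align*}
is nonempty. The algebra $\C[C\cap M]$ has a basis of monomials $\chi^l$, and it is an $R$-module by the rule $x^b\chi^l=\chi^{l+[b]}$.

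\subsection{Computation of its homology}

Both $T$ and $M$ are subgroups of $\R^n/\Lambda^*$, and $M$ is discrete. The sums below are taken in this group.

\begin{definition}
We define
\begin{align*}
X=\left\{(t,y)\in T\times\R^n_{\geq0}\ :\ t+y\in M\right\}.
\end{align*}
The monoid $\N^n$ acts on $X$ by translating $y$. For $\sigma\in S$ and $a\in\N^n$ we put
\begin{align*}
\langle\sigma,a\rangle=\left\{(t,y)\in X\ :\ t\in\sigma,\ \floor{y}=a\right\}.
\end{align*}
\end{definition}

The sets $\langle\sigma,a\rangle$ partition $X$, and translation by $b$ takes $\langle\sigma,a\rangle$ to $\langle\sigma,a+b\rangle$. We first solve the equation of $X$ for $y$.

\begin{proposition}\label{prop-cells}
The sets $\langle\sigma,a\rangle$ are the cells of a CW structure on $X$, and $x^ae_\sigma\mapsto\langle\sigma,a\rangle$ identifies $F_\bullet$ with its cellular chain complex over $\C$.
\end{proposition}

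\begin{proof}
If $f\in V$ represents $t$, then $t+y\in M$ means $f+y\in\Z^n$, that is, $y=\floor{y}+\ceil{f}-f$. Hence $\langle\sigma,a\rangle$ is the image of $\ws$ under the map
\begin{align*}
f\longmapsto\left(f\bmod\Lambda^*,\ a+\ceil{\ws}-f\right).
\end{align*}
This formula embeds the closure of $\ws$ into $X$. On a face $\wt$ its second entry is $(a+\ceil{\ws}-\ceil{\wt})+\ceil{\wt}-f$, so it sends $\wt$ onto $\langle\tau,a+\ceil{\ws}-\ceil{\wt}\rangle$. The closed cells so obtained are locally finite, because $S$ is finite and $y\geq a$ on the closure of $\langle\sigma,a\rangle$. They therefore form a regular CW complex. If we orient $\langle\sigma,a\rangle$ by its projection to $\sigma$, then
\begin{align*}
\partial\langle\sigma,a\rangle=\sum_{\wt\text{ facet of }\ws}\operatorname{sgn}(\ws,\wt)\,\big\langle\tau,\,a+\ceil{\ws}-\ceil{\wt}\big\rangle,
\end{align*}
which is \eqref{eq-d} multiplied by $x^a$.
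\end{proof}

Now we solve the same equation for $t$.

\begin{theorem}\label{thm-main}
The complex $F_\bullet$ is a free resolution of the $R$-module $\C[C\cap M]$.
\end{theorem}

\begin{proof}
The map $(t,y)\mapsto t+y$ from $X$ to the discrete group $M$ is continuous, so $X$ is the topological disjoint union of its fibers $X_l$. On $X_l$ we have $t=l-y$, and the only conditions on $y$ are $y\geq0$ and $l-y\in T$. Thus $y$ identifies $X_l$ with the convex set $P_l$. By Proposition \ref{prop-cells}, the higher homology of $F_\bullet$ vanishes, and $H_0(F_\bullet)$ has a basis given by the classes $\chi^l$ of points of the nonempty $X_l$, that is, by $l\in C\cap M$. Multiplication by $x^b$ is translation by $b$, which moves $X_l$ into $X_{l+[b]}$. So $x^b\chi^l=\chi^{l+[b]}$.
\end{proof}

\begin{remark}\label{rmk-grading}
The decomposition of $X$ into the pieces $X_l$ makes the resolution $M$-graded. The cell $\langle\sigma,a\rangle$ lies over $[a+\ceil{\ws}]$, so $e_\sigma$ has degree $[\ceil{\ws}]$. This recovers the grading of \cite{BH}, and the substitution $y=u-f$ turns $P_{[u]}$ into the polyhedron $\{f\in V: f\leq u\}$ used there. The proof applies verbatim with any commutative ring in place of $\C$.
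\end{remark}

\begin{remark}
The subcomplex $(x_1,\dots,x_n)F_\bullet$ is spanned by the cells with $a\neq0$. Passing to the quotient gives
\begin{align*}
\operatorname{Tor}^R_m\big(\C[C\cap M],\,R/(x_1,\dots,x_n)\big)_l\cong H_m\big(P_l,\ P_l\setminus[0,1)^n;\ \C\big).
\end{align*}
This is a form of the Betti number formula of Favero and Sapronov \cite{FS}, of which Han \cite{Han} has given an algebraic proof.
\end{remark}

\subsection{Examples}

We look at two examples from \cite{BH} in terms of $X$.

\begin{example}[The cuspidal cubic]
Let $\psi:\Z^2\to\Z$ send $v_1,v_2$ to $3,-2$. The function $2y_1+3y_2$ identifies $M$ with $\Z$, and $X$ is the union of the segments $P_l=\{y\geq0:2y_1+3y_2=l\}$ for $l\in\N$.
\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[gray!20] (0,0) rectangle (1,1);
\draw[gray,step=1] (0,0) grid (3.25,2.25);
\foreach \m in {1,...,6}{\draw[thick] (0,{\m/3}) -- ({\m/2},0);}
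\fill (0,0) circle (1.1pt) node[below left] {$p_0$};
\fill (0.5,0) circle (1.1pt) node[below] {$p_1$};
\fill (0,{1/3}) circle (1.1pt) node[left] {$p_2$};
\fill (0,{2/3}) circle (1.1pt) node[left] {$p_3$};
\end{tikzpicture}
\caption{The slices $P_0,\dots,P_6$ and the square $[0,1)^2$}
\end{figure}
The cells in $[0,1)^2$ form an $R$-basis of $F_\bullet$. They are the four marked vertices and four edges. Reading off the endpoints of the edges from the picture, we find the boundaries
\begin{align*}
p_1-p_2,\qquad x_1p_0-p_3,\qquad x_1p_2-x_2p_0,\qquad x_1p_3-x_2p_1 .
\end{align*}
There is one component for each $l\in\N$, so $H_0=\C[z]$ with $x_1=z^2$ and $x_2=z^3$. The slice $P_1$ is nonempty but has no lattice points. It accounts for the element $z$, which is missing from the coordinate ring of the cusp.
\end{example}

\begin{example}[A group $M$ with torsion]
Let $\psi:\Z^2\to\Z^2$ send $v_1,v_2$ to $(2,-1),(-1,2)$. Then $V=\R^2$ and $M\cong\Z/3\Z$, so $X$ consists of three copies of the quadrant, each tiled by unit squares. The ranks of $F_0,F_1,F_2$ are $3,6,3$, and $H_0=\C[\Z/3\Z]$.
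\end{example}

\section{The HHL complex on a smooth toric stack}\label{sec-stacks}

The passage to stacks is formal, and here we follow \cite[Section 3]{BH}. In addition to $\psi$, fix
\begin{itemize}
\item a subfan $\Sigma$ of the fan of faces of $\sum_i\R_{\geq0}v_i$, with corresponding toric open subset $U_\Sigma\subseteq\C^n$,
\item an algebraic group $G$ with a homomorphism to the group
\begin{align*}
\operatorname{Spec}\C[M]=\ker(L\otimes\C^*\to\Lambda\otimes\C^*).
\end{align*}
\end{itemize}
The $M$-gradings give actions of $G$ on $\C^n$ and on $Y=\operatorname{Spec}\C[C\cap M]$, and the natural map $Y\to\C^n$ is equivariant. Let $Y_\Sigma$ be the preimage of $U_\Sigma$ in $Y$, and let
\begin{align*}
\iota:\ \mathcal{Y}=[Y_\Sigma/G]\longrightarrow\mathcal{U}=[U_\Sigma/G]
\end{align*}
be the induced map of quotient stacks. Write $D_i$ for the divisor $x_i=0$ on $\mathcal{U}$.

\begin{definition}
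The \emph{HHL complex} on $\mathcal{U}$ has the term
\begin{align*}
\bigoplus_{\dim\sigma=m}\mathcal{O}_{\mathcal{U}}\Big(-\sum_{i=1}^n\ceil{\ws}_i\,D_i\Big)
\end{align*}
in homological degree $m$, and its differential is given by \eqref{eq-d}.
\end{definition}

\begin{theorem}\label{thm-stack}
The HHL complex on $\mathcal{U}$ is a resolution of $\iota_*\mathcal{O}_{\mathcal{Y}}$.
\end{theorem}

\begin{proof}
A finitely generated $M$-graded $R$-module defines a $G$-equivariant coherent sheaf on $\C^n$. Restricting it to $U_\Sigma$ and descending, we get a coherent sheaf on $\mathcal{U}$. This functor is exact. It takes $\C[C\cap M]$ to $\iota_*\mathcal{O}_{\mathcal{Y}}$, and by Remark \ref{rmk-grading} it takes $R\,e_\sigma$ to $\mathcal{O}_{\mathcal{U}}(-\sum_i\ceil{\ws}_iD_i)$. It remains to apply it to the graded resolution of Theorem \ref{thm-main}.
\end{proof}

Theorem \ref{thm-stack} is \cite[Theorem 3.4]{BH}, and for trivial $G$ it is \cite[Theorem 3.1]{BH}. The dictionary between the data $(L,\Sigma,\psi,G)$ and the embeddings of toric stacks considered in \cite{HHL} can be found at the end of \cite[Section 3]{BH}.

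\end{document}
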